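\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Reeb flows on the three-sphere without surfaces of section of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global surfaces of section, Birkhoff sections, Reeb flows, open books}

\begin{abstract}
We prove that the genus needed for a global surface of section is unbounded among the Reeb flows of any closed contact three-manifold, in particular on the tight three-sphere. For Birkhoff sections with positive boundary, large genus is forced on a $C^\infty$-open set of contact forms. For an overtwisted contact structure, every integer $g\geq0$ is the least genus of a Birkhoff section of some Reeb flow. The flows are book-connected sums whose summands remain invariant.
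\end{abstract}

\maketitle

\section{Introduction}
This note shows that a Reeb flow on the tight three-sphere need not have a global surface of section of genus zero, or of any genus fixed in advance.

Hofer, Wysocki and Zehnder, \cite{HWZ1}, found a disk-like global surface of section for every dynamically convex Reeb flow on $S^3$. For every non-degenerate Reeb flow on the tight $S^3$ they found a transverse foliation with leaves of genus zero, \cite{HWZ2}. Sections of genus zero are also a main step in the ``two or infinity'' theorem of \cite{CGHHL}. Geodesic flows of hyperbolic surfaces, and of many orbifolds, have Birkhoff sections of genus one, \cite{Fr,De}, and a well-known question of Fried and Ghys asks for the same for transitive Anosov flows with orientable foliations.

Generic Reeb flows have Birkhoff sections, \cite{CM,CDHR}, and the authors of \cite{CDHR} raise the problem of measuring how complicated these must be. The complexity of a surface has two parts. The number of boundary components was dealt with by van Koert, \cite{vK}, who showed that one need not suffice, and by Kim, Kim and van Koert, \cite{KKvK}, who showed that this number is unbounded, stably under perturbation. Those results give no bound on the genus, and the flow of \cite{vK} has a planar global surface of section. To our knowledge, no Reeb flow on $S^3$ was known to require positive genus. We show that the genus is unbounded as well.

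Throughout, $(Y,\xi)$ is a closed, connected, cooriented contact three-manifold. The terminology is recalled in Definition~\ref{def:section}.

\begin{theorem}\label{thm:embedded}
For all $g,m\geq1$ there is a contact form for $\xi$ whose Reeb flow has a global surface of section, but no Birkhoff section of genus less than $g$ with multiplicities at most $m$. In particular, all its global surfaces of section have genus at least $g$.
\end{theorem}

Positive Birkhoff sections are those that arise as pages of rational open books adapted to the flow. For them no bound on the multiplicities is needed, and the obstruction is stable.

\begin{theorem}\label{thm:stable}
For every $g\geq1$ there is a non-empty $C^\infty$-open set of contact forms for $\xi$ whose Reeb flows have no positive Birkhoff section of genus less than $g$.
\end{theorem}

Both theorems apply to the tight $S^3$, and hence to star-shaped energy levels in $\R^4$. In the overtwisted case we can treat all Birkhoff sections, and we get the exact value.

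\begin{theorem}\label{thm:overtwisted}
If $\xi$ is overtwisted, then for every $g\geq0$ there is a contact form for $\xi$ whose Reeb flow has a global surface of section of genus $g$ and no Birkhoff section of smaller genus.
\end{theorem}

The construction uses the key idea of \cite{vK}: if a connected sum is taken along the bindings of open books, each summand survives as an invariant set, and linking numbers can be computed one summand at a time. The summands in \cite{vK} are Hopf bands, and each asks for boundary orbits. We use torus knots and figure-eight knots instead, and show that no section under consideration can meet such a summand in disks. An Euler characteristic count turns this into genus. The use of invariant tori from KAM theory to obtain stability follows \cite{KKvK}.

Two questions remain open. We do not know whether Theorem~\ref{thm:embedded} holds on an open set of contact forms. Nor do we know whether every Reeb flow on the tight $S^3$ has a Birkhoff section of genus zero if arbitrary signs and multiplicities are allowed.

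Section 2 contains two counting lemmas and the summands. The theorems are proved in Section 3. The appendix estimates linking numbers for flows near a linear one.

\section{Setup}
Let $X$ be a smooth, nowhere vanishing vector field on $Y$.

\begin{definition}\label{def:section}
A {\bf Birkhoff section} is an immersion $\iota:S\to Y$ of a compact, connected surface with the following properties.
\begin{description}
\item[(i)] $L=\iota(\partial S)$ is a finite union of periodic orbits, and $\iota^{-1}(L)=\partial S$.
\item[(ii)] The interior $\mathring S$ is embedded and transverse to $X$. We orient $S$ so that $X$ is positively transverse.
\item[(iii)] Every orbit outside $L$ meets $\mathring S$ at arbitrarily large positive and negative times.
\end{description}
The {\bf multiplicity} of an orbit $\gamma\subset L$ is the number of preimages of a point of $\gamma$. The section is {\bf positive} if $\iota$ maps every component of $\partial S$ to $L$ preserving orientation. It is a {\bf global surface of section} if $\iota$ is an embedding.
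\end{definition}

Let $y\in H^1(Y\setminus L;\Z)$ be the intersection number with $S$. Its value $k_\gamma$ on the meridian of $\gamma\subset L$ is the number of preimages counted with signs. If $D$ is a compact oriented surface with boundary disjoint from $L$, the symmetry of linking takes the form
\begin{equation}\label{eq:linking}
y(\partial D)=\sum_{\gamma\subset L}k_\gamma\,(\gamma\cdot D).
\end{equation}
Let $\widehat S$ be the closed surface obtained by collapsing each boundary circle of $S$ to a point. It has the same genus as $S$.

\subsection{Cutting a section along invariant tori}
By a {\bf piece} we mean a compact, connected, invariant three-dimensional submanifold $U\subset Y$ whose boundary is one torus, disjoint from $L$. Since $X$ is tangent to $\partial U$, the surface $S$ is transverse to $\partial U$. We write $S_U$ and $\widehat S_U$ for the parts of $S$ and $\widehat S$ that lie in $U$.

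\begin{lemma}\label{lem:genus}
Let $U_1,\dots,U_N$ be disjoint pieces, $N\geq2$. If $\chi(\widehat S_{U_i})\leq0$ for all $i$, then $S$ has genus at least $N-1$.
\end{lemma}
\begin{proof}
The closure $W$ of the complement of the pieces is connected and invariant. Let $c$ be the number of components of $\widehat S_W$, and $d_i$ the number of circles in $S\cap\partial U_i$.

The first return map is a homeomorphism of $\mathring S\cap W$, so it permutes the components. The union of the orbits through one component is open in $W\setminus L$, and two such unions are equal or disjoint. As $W\setminus L$ is connected, every orbit in $W\setminus L$ meets every component. In particular every component meets every $\partial U_i$, so $d_i\geq c\geq1$.

Put $e_i=d_i-\chi(\widehat S_{U_i})$. This number is even and at least $d_i$, so $e_i\geq c$ and $e_i\geq2$. Since $\chi(\widehat S_W)\leq2c-\sum d_i$, we get
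\[
\chi(\widehat S)=\chi(\widehat S_W)+\sum_i\chi(\widehat S_{U_i})\leq(2c-e_1-e_2)-\sum_{i\geq3}e_i\leq-2(N-2).\qedhere
\]
\end{proof}

The next lemma is the usual index formula for surfaces of section, compare \cite{DR}. Suppose that a piece $U$ is identified with the complement of an open tubular neighborhood of a knot $K$ in a closed oriented manifold $M$. Suppose that $X|_U$ extends to $M$, with $K$ as an orbit and transverse to the meridian disks of the neighborhood. Let $\zeta$ be a vector field on $M$ that is nowhere parallel to this extension.

If $\gamma$ is $K$ or an orbit of $L$ in $U$, let $\gamma^\zeta$ be its push-off along $\zeta$; we push $K$ out to $\partial U$. Remove thin tubes around the orbits of $L$ from $S_U$. Each boundary circle $c$ of what remains lies on a torus around one of these knots $\gamma$. Write its homology class on that torus as
\[
[c]=a_c\,[\gamma^\zeta]-n_c\,[\text{meridian}].
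\]
The circle $c$ contributes $a_c$ to the value of $y$ on the meridian. Its contribution to $y$ vanishes on $c$ itself, so it contributes $n_c$ to $y(\gamma^\zeta)$.

\begin{lemma}\label{lem:index}
We have $\displaystyle\chi(S_U)=-\sum_cn_c=-y(K^\zeta)-\sum_{\gamma\subset L\cap U}y(\gamma^\zeta)$.
\end{lemma}
\begin{proof}
Projection along $X$ identifies the tangent planes of $\mathring S$ with $TY/\R X$, so $\zeta$ trivializes the tangent bundle of the truncated surface. By the Poincar\'e--Hopf theorem, its Euler characteristic is the total winding number of the outward normal relative to $\zeta$ along the boundary. Along $c$ the outward normal points towards $\gamma$. Hence it winds as often as $c$ turns around $\gamma$ relative to $\zeta$, which is $-n_c$ times.
\end{proof}

\subsection{Book-connected sums}\label{sec:sum}
We recall what we need from \cite[Section 2]{vK}. A contact open book in Giroux' model consists of two parts. One is the mapping torus of an exact symplectomorphism of a Liouville domain, equal to the identity near the boundary. There the Reeb flow is the suspension flow. The other is a neighborhood of the binding, with contact form $h_1(r)\,d\theta+h_2(r)\,d\phi$. Here $\phi\in\R/\Z$ labels the pages, and $h_2$ increases from $0$, with positive derivative for $r>0$, until it becomes constant. Each page is a positive global surface of section. Every $(Y,\xi)$ has such a model, \cite{Gi}.

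Given finitely many models, choose one binding component in each. Rescale the contact forms so that the return times near these components agree. Join the pages by $1$-handles attached along the chosen components, and extend the monodromy by the identity. This is the {\bf book-connected sum}. By \cite[Lemma 2.6]{vK} it is contactomorphic to the contact connected sum. Away from a collar on which the monodromy is the identity, each of the given mapping tori lies in the sum as an invariant set, with its contact form unchanged.

\subsection{Torus knot summands}\label{sec:torus}
Let $p,q\geq2$ be coprime. View $S^3$ as the ellipsoid $q\pi|z_1|^2+p\pi|z_2|^2=1$, with its standard contact form $\alpha_E$. The Reeb vector field $R$ generates the circle action
\[
t\cdot(z_1,z_2)=(e^{2\pi iqt}z_1,\,e^{2\pi ipt}z_2).
\]
The two coordinate circles are exceptional orbits. The regular orbit $K=\{z_1^p=z_2^q\}$ is a torus knot with self-linking number $pq-p-q>0$. It is the binding of the open book $\phi=\frac1{2\pi}\arg(z_1^p-z_2^q)$, and $d\phi(R)=pq$.By Darboux' theorem on the orbit space, there are coordinates near $K$ with $\alpha_E=d\theta+s\,d\vartheta$. Here $\theta\in\R/\Z$ runs along $K$, and $(s,\vartheta)$ are action-angle coordinates on a disk. After adding an invariant function to $\phi$ we may assume that $\phi=pq\,\theta+\vartheta$ near $K$. Then
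\[
\alpha_E=(1-pq\,s)\,d\theta+s\,d\phi.
\]
Choose small numbers $0<s_1<s_2<s_3$, and replace this form near $K$ by
\begin{equation}\label{eq:profile}
(1-pq\,s)\,d\theta+h(s)\,d\phi,
\end{equation}
where $h$ is smooth and satisfies
\begin{itemize}
\item $h(0)=0$, and $h'>0$ on $[0,s_1)$;
\item $h$ is constant on $[s_1,s_2]$;
\item $h''>0$ on $(s_2,s_3)$, and $h(s)=s$ for $s\geq s_3$.
\end{itemize}
Linear interpolation from $s$ to $h(s)$ is a path of contact forms, so the contact structure is still the tight one. Near $K$ the return map to a page is
\begin{equation}\label{eq:twist}
(\theta,s)\longmapsto\bigl(\theta+h'(s)/pq,\ s\bigr).
\end{equation}
It is the identity for $s_1\leq s\leq s_2$, so we can use this open book as a summand.

Let $U(\sigma)$ be the complement in $S^3$ of the solid torus $\{s<\sigma\}$. Let $\alpha_{p,q,N}$ be the contact form of the book-connected sum of a model of $(Y,\xi)$ with $N$ copies of this open book. Since the summands are tight spheres, we may regard it as a contact form for $\xi$. The manifold $Y$ contains $N$ disjoint invariant copies of $U(s_2)$, each with a constant multiple of the form just described.

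\section{Proofs of the theorems}

\subsection{Sections with bounded multiplicities}
We prove Theorem~\ref{thm:embedded} with the form $\alpha_{p,q,N}$, where
\[
p=2m+3,\qquad q=2m+5,\qquad N=g+1.
\]
The page is a global surface of section. Let $S$ be any Birkhoff section with multiplicities at most $m$. Choose $\sigma>s_3$ such that none of the copies of $\partial U(\sigma)$ meets $L$, and let $U$ be one of the copies of $U(\sigma)$. By Lemma~\ref{lem:genus} it suffices to show that $\chi(\widehat S_U)\leq0$.

The flow on $U$ is periodic, and its orbit space is a disk. Mark the $j\geq2$ points of this disk that correspond to exceptional orbits or to orbits of $L$. Over the other points, the projection of $S_U$ is a proper local diffeomorphism. So it is a covering, of degree $n\geq1$, and $n$ is the value of $y$ on a regular orbit. (Surfaces of section of periodic flows are studied from this point of view in \cite{AG}.)

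A marked orbit is surrounded by concentric invariant tori, all transverse to $S$. Hence the number $b$ of points of $\widehat S_U$ over a marked point is the number of circles in which $S$ meets one of these tori. The circles are transverse to the closed orbits on the torus, so they are essential and coherently oriented. Thus $b$ is the divisibility of the restriction of $y$ to the torus. In particular $b$ divides $n$.

We claim that $b\neq n$ at the two exceptional orbits. Around $\{z_1=0\}$ a regular orbit is homologous to $p$ longitudes plus $q$ meridians. Let $l$ and $k$ be the values of $y$ on the longitude and the meridian. Then $|k|\leq m$, with $k=0$ if the orbit is not in $L$, and
\[
n=pl+qk,\qquad b=\gcd(k,l).
\]
If $b=n$, then $k'=k/n$ is an integer with $|k'|\leq m$ and $qk'\equiv1\bmod p$. This says that $2k'\equiv1\bmod(2m+3)$, which is impossible. At $\{z_2=0\}$ the same argument leads to $-2k'\equiv1\bmod(2m+5)$, which is also impossible.

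So $b\leq n/2$ at the two exceptional orbits, and $b\leq n$ at the other marked orbits. Therefore
\[
\chi(\widehat S_U)\leq n(1-j)+2\cdot\frac n2+(j-2)\,n=0.
\]
This proves Theorem~\ref{thm:embedded}.\qed

\subsection{Positive sections}
We now prove Theorem~\ref{thm:stable}. Take $p=2$, $q=3$ and $N=g+1$. After a perturbation the orbits in the summands are no longer known, so we replace the branched covering by estimates of linking numbers.

We first arrange that orbits outside a summand link it non-negatively. In the $i$-th summand fix a value $\theta_0$ away from the attaching regions of the handles. The annulus $\{\theta=\theta_0\}$ in the collar, continued by a meridian disk of the binding, gives a disk $D_i\subset Y$. We let it extend slightly beyond $s=s_3$, and orient its boundary by $\phi$.

For $\alpha=\alpha_{p,q,N}$ we have $d\alpha=dA\wedge d\phi$ on $D_i$, where $A=\alpha(\partial_\phi)$ is a function of the radius. The form $d\alpha$ is positive on $D_i$, except on a closed annulus where the monodromy is the identity and $A$ is constant. Choose a function $\eta$, independent of $\phi$ and supported near these annuli, whose radial derivative is positive along them. For small $\epsilon>0$ the form
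\[
\alpha_1=\alpha+\epsilon\eta\,d\phi
\]
is contact, and $d\alpha_1>0$ on every $D_i$. By Gray's theorem we may regard it as a contact form for $\xi$. It agrees with $\alpha$ on the copies of $U(\sigma)$ for $\sigma$ near $s_3$. For every contact form close to $\alpha_1$, the Reeb flow is positively transverse to all the disks $D_i$.

Next we make the summands persist. Choose $s_*<s_3$ close to $s_3$ such that $h'(s_*)/pq$ is Diophantine, and put $\delta=s_3-s_*$. The map \eqref{eq:twist} has non-zero twist at $s_*$. The return map of a nearby Reeb flow is exact, so it has the intersection property. By Moser's twist theorem, \cite{Mo}, it has a smooth invariant circle with irrational rotation number, $C^1$-close to $\{s=s_*\}$. Hence every contact form $\alpha'$ that is $C^\infty$-close to $\alpha_1$ has invariant tori without periodic orbits, bounding pieces $U_1,\dots,U_N$ close to the copies of $U(s_*)$.

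Fix one of these pieces $U$ and regard it as a subset of $S^3$. The function $h(s)-s$ vanishes to infinite order at $s_3$. So on $U(s_*-\delta)$ the Reeb field of $\alpha_1$, rescaled by a constant, differs from $R$ by $O(\delta^k)$ for every $k$, with all derivatives. Cut off the difference between the Reeb field of $\alpha'$ and $R$ in $\{s_*-\delta\leq s\leq s_*-\delta/2\}$. This extends the flow on $U$ to a flow on $S^3$ that is generated by $R$ near $K$. The extension is as $C^\infty$-close to $R$ as we wish, if first $\delta$ and then $\alpha'-\alpha_1$ are chosen small.

Let $\zeta$ be a nowhere vanishing section of $\ker\alpha_E$. By Lemma~\ref{lem:near}, with $V=U(s_2)$, distinct periodic orbits $\gamma,\gamma'\subset U$ satisfy
\begin{equation}\label{eq:estimates}
\lk(\gamma,\gamma')\geq0,\qquad\lk(\gamma,\gamma^\zeta)\geq-1,\qquad\lk(\gamma,K)\geq2,
\end{equation}
where the linking numbers are taken in $S^3$.

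Let $S$ be a positive Birkhoff section for $\alpha'$, so that all $k_\gamma$ are positive. The torus $\partial U$ cuts out of the corresponding $D_i$ a smaller disk $D$, whose boundary is a meridian of $K$. All orbits cross $D$ positively, so \eqref{eq:linking} gives
\[
\kappa:=y(\partial D)\geq0.
\]
The first homology of $U\setminus L$ is generated by $\partial D$ and the meridians of the orbits of $L\cap U$. Hence on $U\setminus L$ we have
\[
y=\kappa\,\lk(\,\cdot\,,K)+\sum_{\gamma\subset L\cap U}k_\gamma\,\lk(\,\cdot\,,\gamma).
\]
By \eqref{eq:estimates}, and because $\lk(K^\zeta,K)=pq-p-q>0$, it follows that
\[
y(\gamma^\zeta)\geq-k_\gamma\quad\text{for }\gamma\subset L\cap U,\qquad\quad y(K^\zeta)\geq2\sum_{\gamma\subset L\cap U}k_\gamma.
\]
At most $k_\gamma$ boundary circles of $S$ cover $\gamma$. Lemma~\ref{lem:index} now yields
\[
\chi(\widehat S_U)\leq\sum_{\gamma\subset L\cap U}\bigl(k_\gamma-y(\gamma^\zeta)\bigr)-y(K^\zeta)\leq0.
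\]
By Lemma~\ref{lem:genus} the genus of $S$ is at least $N-1=g$. This proves Theorem~\ref{thm:stable}.\qed

\begin{remark}
On the tight $S^3$ the page of $\alpha_1$ can be taken to be the boundary connected sum of $g+1$ fibers of the trefoil. It is a positive global surface of section of genus $g+1$. So the lower bound for this flow is within one of the true value.
\end{remark}

\subsection{Overtwisted contact structures}
For Theorem~\ref{thm:overtwisted} we need a summand in which every Birkhoff section has a handle. We use a hyperbolic toral automorphism, slowed down near its fixed point by the method of Katok, \cite{Ka}.

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the two-torus. In orthonormal eigencoordinates $(x_1,x_2)$ near $0$, it is the time-one map of $v=\lambda(x_1\partial_1-x_2\partial_2)$ with $\lambda>0$. In action-angle coordinates $I=\pi(x_1^2+x_2^2)$ and $\vartheta\in\R/\Z$, the Hamiltonian of $v$ is $\frac\lambda{2\pi}I\sin4\pi\vartheta$.

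For small $\delta>0$, choose a smooth convex function $G\geq0$ on $[0,\infty)$ that vanishes exactly on $[0,\delta]$ and has $G'=1$ on $[2\delta,\infty)$. Replace a small disk around $0$ by a disk with action-angle coordinates $(J,\vartheta)$, glued in by $I=G(J)$ where $J\geq2\delta$. On the new disk use the time-one map of the Hamiltonian $\frac\lambda{2\pi}G(J)\sin4\pi\vartheta$, and elsewhere use $A$. We obtain a smooth area-preserving diffeomorphism $F$ of a torus, equal to the identity on the disk $E=\{J\leq\delta\}$.

Outside $E$ we keep the coordinates $(x_1,x_2)$ defined by $I=G(J)$. There the new vector field is $\psi(I)\,v$, where $\psi=G'\circ G^{-1}$ is positive and non-decreasing. A solution $(u_1,u_2)\neq0$ of the linearized equation satisfies
\[
\frac d{dt}(u_1^2-u_2^2)=2\lambda\psi\,(u_1^2+u_2^2)+4\pi\lambda\psi'\,(x_1u_1+x_2u_2)^2>0.
\]
The matrix $A$ also increases $u_1^2-u_2^2$ strictly. So every periodic orbit of $F$ outside $E$ is hyperbolic, and its unstable direction can be oriented so that $dx_1>0$ along the whole orbit.

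Let $M$ be the mapping torus of $F$. Over the new disk we trivialize it so that the flow is $\partial_t$ plus the Hamiltonian vector field, and we let $K$ be the orbit through the center of $E$. Off the tube over $E$, the half-planes $dx_1>0$ are well defined on the fibers. The first Euclidean coordinate field of the new disk lies in these half-planes, since the two systems of polar coordinates differ only by an increasing change of radius. Hence there is a nowhere vanishing vector field $\zeta$ on $M$, tangent to the fibers, that is constant over $E$ and satisfies $dx_1(\zeta)>0$ elsewhere.

\begin{lemma}\label{lem:handle}
Let $U$ be the mapping torus of $F$ over the complement of a smaller concentric open disk in $E$. If $U$ is a piece for a Birkhoff section $S$, then $S_U$ has a component of positive genus.
\end{lemma}
\begin{proof}
We show that $n_c\geq1$ for every circle $c$ in Lemma~\ref{lem:index}. Then $\chi(S_U)$ plus the number of boundary circles is at most $0$, which is impossible for a non-empty union of planar surfaces.

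The torus $\partial U$ is foliated by closed orbits parallel to $K^\zeta$. A circle $c\subset\partial U$ is positively transverse to them, so $n_c\geq1$.

Now let $\gamma\subset L\cap U$. Choose a thin tube around $\gamma$ that meets $S$ only in collars of the boundary circles over $\gamma$. The tube contains a half-orbit other than $\gamma$ whose angle around $\gamma$, measured from $\zeta$, stays bounded. If $\gamma$ lies over $E$, take a neighboring closed orbit over $E$. Otherwise take a negative half-orbit in the local unstable manifold, which works because $\zeta$ and the unstable direction both satisfy $dx_1>0$.

A segment of this half-orbit that follows $\gamma$ for $T$ turns has intersection number $n_cT+O(1)$ with the collar of $c$. All intersections are positive, so $n_c\geq0$ for each $c$ over $\gamma$. By (iii) there are infinitely many intersections, so some $n_c$ is positive. The circles over $\gamma$ are disjoint and essential on a torus, so the numbers $|n_c|$ are equal. Hence all $n_c$ are positive.
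\end{proof}

Remove a small open disk from the center of $E$. This leaves a page $P$ of genus one, with monodromy $F$ equal to the identity near the boundary. Since $F^*-1$ is invertible on $H^1(P;\R)$, we can choose a Liouville form for the area form with respect to which $F$ is exact. We obtain a contact open book whose return map is $F$.

Its underlying manifold is $S^3$. Indeed, the mapping class of $F$ is determined by $A$ together with the path $A^t$, $0\leq t\leq1$, that joins the identity to the germ of $A$ at $0$. The matrix $A$ is the product of two elementary shears with non-negative entries. The path $A^t$ and the path through these shears both lie in the contractible set of non-negative matrices in $SL(2,\R)$. So $F$ is the product of a positive and a negative Dehn twist along curves that meet once. This is the monodromy of the figure-eight knot. Call the resulting contact structure $\xi_8$.

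Connected sum with $(S^3,\xi_8)$ acts bijectively on the homotopy classes of plane fields on $Y$. By Eliashberg's classification, \cite{El}, there is an overtwisted contact structure $\xi'$ on $Y$ whose connected sum with $g$ copies of $\xi_8$ is isotopic to $\xi$. By Etnyre's theorem, \cite{Et}, $\xi'$ is supported by a planar open book. Form the book-connected sum of this open book with $g$ copies of $(P,F)$. Its page is a global surface of section of genus $g$.

Let $S$ be any Birkhoff section of the resulting flow. In each of the $g$ summands choose $U$ as in Lemma~\ref{lem:handle}, with $\partial U$ disjoint from the finitely many orbits of $L$. Then $S$ contains $g$ disjoint subsurfaces of positive genus, so its genus is at least $g$. This proves Theorem~\ref{thm:overtwisted}.\qed

\section{Appendix: linking numbers near a linear flow}
We use the notation of Section~\ref{sec:torus}, and let $\zeta$ be a nowhere vanishing section of $\ker\alpha_E$. The first two statements below are an elementary instance of Ghys' right-handedness, \cite{Gh}.

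\begin{lemma}\label{lem:near}
Let $V\subset S^3\setminus K$ be compact. If a vector field $X$ on $S^3$ is sufficiently $C^\infty$-close to $R$, then its periodic orbits have the following properties.
\begin{enumerate}
\item $\lk(\gamma,\gamma')\geq0$ for $\gamma\neq\gamma'$.
\item $\lk(\gamma,\gamma^\zeta)\geq-1$.
\item $\lk(\gamma,K)\geq2$ for $\gamma\subset V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linearized return map of $R$ along $C=\{z_1=0\}$ is a rotation by $q/p$ turns, so $1$ is not an eigenvalue. Hence $X$ has a periodic orbit close to $C$. After conjugating by a diffeomorphism close to the identity, we may assume that this orbit is $C$.

Blow up $C$ by passing to polar coordinates in $z_1$. The result is a solid torus $\R/\Z\times D^2$, to which $X$ extends smoothly, and the extension depends continuously on $X$; see \cite{Hr}. We can choose the coordinates $(t,w)$ with $2\pi t=\arg z_1$ and $\arg w=\arg z_2$, so that the orbits of $R$ solve $dw/dt=2\pi i\frac pqw$. The orbits of $X$ then solve
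\[
\frac{dw}{dt}=2\pi i\,\frac pq\,w+e(t,w),
\]
where $e$ has a small Lipschitz constant in $w$. For two different solutions it follows that $\frac d{dt}\arg(w_1-w_2)>0$.

Thus any finite set of periodic orbits other than $C$ is a closed braid with axis $C$, all of whose crossings are positive. This gives (1). If $\gamma$ has $n$ strands, it has at least $n-1$ crossings, because it is connected. By Bennequin's formula, \cite{Be}, $\lk(\gamma,\gamma^\zeta)$ is the number of crossings minus $n$. Also $\lk(C,C^\zeta)=-1$. This gives (2).

On $V$ the function $\phi$ increases along $X$ at a rate close to $pq$, and $\lk(\gamma,K)$ is the degree of $\phi$ on $\gamma$. So this linking number is positive. If it were $1$ for orbits of a sequence of vector fields converging to $R$, then in the limit $R$ would have a closed orbit of degree $1$. But the closed orbits of $R$ outside $K$ have degree at least $\min(p,q)\geq2$. This gives (3).
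\end{proof}

\begin{thebibliography}{CGHHL}
\bibitem[AG]{AG} B.~Albach, H.~Geiges, \emph{Surfaces of section for Seifert fibrations}, Arnold Math. J. 7 (2021).
\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).
\bibitem[CDHR]{CDHR} V.~Colin, P.~Dehornoy, U.~Hryniewicz, A.~Rechtman, \emph{Generic properties of $3$-dimensional Reeb flows: Birkhoff sections and entropy}, arXiv:2202.01506.
\bibitem[CM]{CM} G.~Contreras, M.~Mazzucchelli, \emph{Existence of Birkhoff sections for Kupka--Smale Reeb flows of closed contact $3$-manifolds}, arXiv:2110.07491.
\bibitem[CGHHL]{CGHHL} D.~Cristofaro-Gardiner, U.~Hryniewicz, M.~Hutchings, H.~Liu, \emph{Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture}, arXiv:2310.07636.
\bibitem[De]{De} P.~Dehornoy, \emph{Genus one Birkhoff sections for geodesic flows on orbifolds}, arXiv:2603.23000.
\bibitem[DR]{DR} P.~Dehornoy, A.~Rechtman, \emph{Vector fields and genus in dimension $3$}, Int. Math. Res. Not. (2022).
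\bibitem[El]{El} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989).
\bibitem[Et]{Et} J.~Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).
\bibitem[Fr]{Fr} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).
\bibitem[Gh]{Gh} \'E.~Ghys, \emph{Right-handed vector fields \& the Rademacher function}, Japan. J. Math. 4 (2009).
\bibitem[Gi]{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM Beijing, Vol.~II (2002).
\bibitem[HWZ1]{HWZ1} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998).
\bibitem[HWZ2]{HWZ2} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003).
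\bibitem[Hr]{Hr} U.~Hryniewicz, \emph{A note on Schwartzman--Fried--Sullivan theory, with an application}, arXiv:1904.12416.
\bibitem[Ka]{Ka} A.~Katok, \emph{Bernoulli diffeomorphisms on surfaces}, Ann. of Math. 110 (1979).
\bibitem[KKvK]{KKvK} J.~Kim, Y.~Kim, O.~van Koert, \emph{Reeb flows without simple global surfaces of section}, Involve 15 (2022).
\bibitem[vK]{vK} O.~van Koert, \emph{A Reeb flow on the three-sphere without a disk-like global surface of section}, arXiv:1902.01172.
\bibitem[Mo]{Mo} J.~Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962).
\end{thebibliography}

\end{document}
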